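\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\OI}{{\mathcal{O}}_{\infty}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\Pol}{{\mathrm{Pol}}(G)}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\nt}{\natural}
\newcommand{\ph}{\varphi}
\newcommand{\eqsj}{equivariantly semiprojective}

\title{Equivariant semiprojectivity of quasifree actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact group or, more generally, a compact quantum group.
\begin{itemize}
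\item
We show that all actions of $G$ on finite dimensional C*-algebras are equivariantly semiprojective, as are all quasifree actions on Pimsner algebras of finite dimensional correspondences over them.
\item
For infinite dimensional correspondences over finite dimensional C*-algebras, we give a necessary and sufficient condition.
\item
For ${\mathcal{O}}_{\infty}$, we express this condition in terms of the tensor powers of the defining representation.
\end{itemize}
The last result solves a problem of Phillips. For instance, the quasifree action of the circle with weights $w_1, w_2, \ldots$ is equivariantly semiprojective exactly when there are weights of both signs, or else $0$ occurs at least twice and some weight occurs infinitely often.
\end{abstract}

\maketitle

Equivariant semiprojectivity allows one to correct approximate solutions of C*-algebraic relations while respecting a group action. It was introduced by Phillips~\cite{Ph}, who proved it for three classes of actions: actions of compact groups on finite dimensional C*-algebras, quasifree actions of compact groups on the Cuntz algebras $\cO_d$ and the extended Cuntz algebras $E_d$ with $d < \infty$, and quasifree actions of finite groups on~$\OI$. Problem~4.17 of~\cite{Ph} asks whether the third result holds for infinite compact groups, with the regular representation of the circle as a test case. Phillips also suggested that the first result should have a version for quantum groups.

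In this paper, we extend the first two results to all compact quantum groups, and we determine exactly which quasifree actions of a compact quantum group on $\OI$ are \eqsj. Write the defining representation as a sum $H_1 \oplus H_2 \oplus \cdots$ of irreducible representations. Let $R$ be the unital algebra (in general not selfadjoint) generated by their matrix coefficients, and let $I_k$ be the right ideal of $R$ generated by the coefficients of the $H_i$ with $i > k$. Theorem~\ref{T:OI} says that the action is \eqsj\ if and only if the following hold:
\begin{enumerate}
\item
Some tensor power of the representation has two linearly independent invariant vectors.
\item
The algebra $R$ is finitely generated.
\item
The sequence $I_0 \supset I_1 \supset \cdots$ is eventually constant, and its eventual value is finitely generated.
\end{enumerate}
Thus Phillips' problem has a negative answer in general, the gauge action being a counterexample, while his test case has a positive answer. The compact groups for which the answer is always positive are the Lie groups with finite abelianization.

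The result on $\OI$ comes from a criterion (Theorem~\ref{T:Main}) valid for Pimsner algebras of all countably generated equivariant correspondences over finite dimensional C*-algebras. This class contains every example mentioned so far, and also the Cuntz-Krieger algebras, which were left open in~\cite{Ph}, and all separable unital graph algebras.

Without an action, semiprojectivity of $\OI$ is due to Blackadar~\cite{Bl2}. His method was developed by Szyma\'nski~\cite{Sz} and Spielberg~\cite{Sp}, and Eilers and Katsura~\cite{EK} characterized the semiprojective unital graph algebras by proper infiniteness of certain projections. Theorem~\ref{T:Main} is an equivariant counterpart of their characterization. A new obstruction appears when there are infinitely many irreducible representations. It separates semiprojectivity from weak semiprojectivity (Example~\ref{E:Weak}), which coincide in the setting of~\cite{EK}. For the general theory of equivariant semiprojectivity see~\cite{PST}, and for recent work on the structure of quasifree actions see~\cite{MkS}.

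We do not treat noncompact groups. Also, we translate Theorem~\ref{T:Main} into representation theory only for~$\OI$; in general its conditions refer to the Pimsner algebra itself.

Section~\ref{S:Basic} sets up the definitions and some averaging procedures. In Section~\ref{S:FD} we treat finite dimensional algebras. The proof in~\cite{Ph} corrects approximate representations of the unitary group of the algebra, on which a quantum group does not act, so we use an iteration of Johnson~\cite{Jo} instead. Section~\ref{S:Fin} deals with finite dimensional correspondences. Section~\ref{S:Inf} contains the general criterion. Sufficiency follows Blackadar's inductive scheme, with explicit symmetries replacing the appeal to pure infiniteness and K-theory. Necessity rests on a comparison result for projections, Lemma~\ref{L:Key}. In Section~\ref{S:OI} we specialize to~$\OI$ and give examples.

\section{Definitions and basic results}\label{S:Basic}

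Throughout, $G$ is a compact quantum group, with C*-algebra $C(G)$, comultiplication~$\Delta$, Haar state~$h$, and dense Hopf *-algebra $\Pol$, on which $h$ is faithful. We use the following facts from Chapter~1 of~\cite{NT}.

A \emph{comodule} is a counital right $\Pol$-comodule $\delta \colon V \to V \otimes \Pol$. Every comodule is a direct sum of finite dimensional irreducible ones, and $\delta(V)(1 \otimes \Pol)$ spans $V \otimes \Pol$. When $G$ is a group, a comodule is an algebraic direct sum of continuous finite dimensional representations. Inner products are linear in the second variable, and are extended to $V \otimes \Pol$ by $\langle x \otimes f, y \otimes g \rangle = \langle x, y \rangle \otimes f^* g$. A comodule with an inner product is \emph{unitary} if $\langle \delta(x), \delta(y) \rangle = \langle x, y \rangle \otimes 1$ for all $x$ and~$y$. The finite dimensional unitary comodules are the finite dimensional unitary representations of~$G$. They are closed under tensor products, and the adjoint of a comodule map between them is a comodule map.

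A \emph{$G$-algebra} is a unital C*-algebra $C$ (possibly zero) with a unital homomorphism $\gamma \colon C \to C \otimes_{\min} C(G)$ such that $(\gamma \otimes \id) \gamma = (\id \otimes \Delta) \gamma$ and $\gamma(C)(1 \otimes C(G))$ has dense span. We call all such actions~$\gamma$. The fixed point algebra is $C^G = \{ c \colon \gamma(c) = c \otimes 1 \}$, and $(\id \otimes h) \gamma$ is a conditional expectation onto it. A linear map between comodules or $G$-algebras is \emph{equivariant} if it intertwines the structure maps. If $S \colon V \to C$ and $T \colon W \to C$ are equivariant maps defined on comodules, then so is $v \otimes w \mapsto S(v) T(w)$. An ideal $J \subset C$ is \emph{invariant} if $\gamma$ descends to $C/J$.

For groups, the following is Definition~1.1 of~\cite{Ph}.

\begin{dfn}\label{D:Sj}
A $G$-algebra $A$ is \emph{\eqsj} if the following lifting problem always has a solution. We are given a $G$-algebra~$C$, invariant ideals $J_0 \subset J_1 \subset \cdots$ whose union has closure~$J$, and a unital equivariant homomorphism $\ph \colon A \to C/J$. A solution is a unital equivariant homomorphism $A \to C/J_n$, for some~$n$, which lifts~$\ph$.
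\end{dfn}

\begin{ntn}\label{N:Later}
In this situation, $\kappa \colon C \to C/J$ is the quotient map. \emph{Passing to a later quotient} means replacing $C$ by some $C/J_n$, and all ideals, elements, and maps by their images. The norm of the image of $c$ in $C/J_n$ decreases to $\| \kappa(c) \|$, uniformly for $c$ in a compact set.
\end{ntn}

\begin{lem}\label{L:Linear}
Let $\kappa \colon C \to D$ be a surjective equivariant homomorphism of $G$-algebras. Every equivariant linear map from a comodule to $D$ lifts to an equivariant linear map to~$C$.
\end{lem}

\begin{proof}
The sum of all subcomodules of a $G$-algebra is a dense *-subalgebra, its core. It is spanned by the ranges of the spectral projections, which have the form $(\id \otimes \omega) \gamma$ with $\omega \in C(G)^*$ independent of the algebra; see \cite{Po} and~\cite{DC}. So $\kappa$ maps the core of $C$ onto that of~$D$. This surjection of comodules splits, and the given map takes values in the core of~$D$.
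\end{proof}

From now on, $F$ is a nonzero finite dimensional $G$-algebra. It equals its core, so is a comodule. The next lemma is a well known form of separability of~$F$.

\begin{lem}\label{L:Diag}
There is a faithful state $\omega$ on $F$ with $(\omega \otimes \id) \gamma(x) = \omega(x) 1$ for $x \in F$, and there is an invariant vector $\sum_i a_i \otimes b_i$ in the comodule $F \otimes F$ such that
\begin{equation}\label{Eq:Diag}
\sum_i a_i b_i = 1
\qquad \text{and} \qquad
\sum_i x a_i \otimes b_i = \sum_i a_i \otimes b_i x
\quad \text{for all } x \in F.
\end{equation}
\end{lem}

\begin{proof}
Take $\omega = (\omega_0 \otimes h) \gamma$ for any faithful state~$\omega_0$. The inner product $\omega(x^* y)$ makes $F$ a unitary comodule. Multiplication $\mu \colon F \otimes F \to F$ is a surjective map of comodules and of $F$-bimodules. The left multiplication operators on $F$ form a selfadjoint algebra, and hence so does its commutant, which consists of the right multiplication operators. Therefore $\mu^*$, and with it $\mu^* (\mu \mu^*)^{-1}$, is a map of comodules and of bimodules. Take $\sum_i a_i \otimes b_i = \mu^* (\mu \mu^*)^{-1} (1)$.
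\end{proof}

\begin{ntn}\label{N:FAlg}
We fix these elements $a_i$ and~$b_i$. An \emph{$F$-algebra} is a $G$-algebra $C$ with a given unital equivariant homomorphism $F \to C$, which we suppress from the notation. An \emph{$F$-morphism} is an equivariant homomorphism which respects the maps from~$F$. We write $C^{\nt}$ for the C*-algebra of elements of $C^G$ which commute with~$F$, and we set
\[
P(c) = \sum_i a_i \, (\id \otimes h)(\gamma(c)) \, b_i
\]
for $c \in C$. By Lemma~\ref{L:Diag}, $P$ is a bounded $C^{\nt}$-bimodule projection onto~$C^{\nt}$. It commutes with $F$-morphisms. In particular, a surjective $F$-morphism $C \to D$ maps $C^{\nt}$ onto~$D^{\nt}$.
\end{ntn}

\begin{lem}\label{L:Rel}
In Definition~\ref{D:Sj}, suppose that $A$ and $C$ are $F$-algebras and $\ph$ is an $F$-morphism. If the lifting problem has a solution, then it has one which is an $F$-morphism.
\end{lem}

\begin{proof}
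We may assume that the solution $\psi$ takes values in~$C$. The element $z = \sum_i a_i \psi(b_i)$ is invariant, and satisfies $\kappa(z) = 1$ and $x z = z \psi(x)$ for $x \in F$. In a later quotient, $z$ is invertible. Since $z^* z$ commutes with $\psi(F)$, conjugating $\psi$ by the invariant unitary $z (z^* z)^{-1/2}$ gives the required solution.
\end{proof}

\section{Actions on finite dimensional C*-algebras}\label{S:FD}

In this section we show that $F$ is \eqsj. We start with a linear lift which is exactly equivariant, and make it multiplicative by the iteration in the proof of Theorem~3.1 of~\cite{Jo}. Invariance of $\sum_i a_i \otimes b_i$ ensures that equivariance is never lost.

Set $K = \sum_i \| a_i \| \| b_i \| \geq 1$. For a linear map $T \colon F \to C$, let $D_T$ be the bilinear map $D_T(x, y) = T(xy) - T(x) T(y)$.

\begin{lem}\label{L:Step}
Let $C$ be a $G$-algebra, and let $T \colon F \to C$ be a unital equivariant linear map with $\| T \| \leq 3$. Then
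\[
T'(x) = T(x) + \sum_i T(a_i) D_T(b_i, x)
\]
defines a unital equivariant linear map such that
\[
\| T' - T \| \leq 3 K \| D_T \|
\qquad \text{and} \qquad
\| D_{T'} \| \leq 11 K^2 \| D_T \|^2.
\]
\end{lem}

\begin{proof}
Write $D = D_T$ and $S = T' - T$. The map $S$ is equivariant because $x \mapsto \sum_i a_i \otimes b_i \otimes x$ is a comodule map. Clearly $S(1) = 0$ and $\| S \| \leq 3 K \| D \|$. Expanding both sides shows that
\[
D(b, xy) - D(b, x) T(y) = D(bx, y) - T(b) D(x, y).
\]
Put $b = b_i$, multiply on the left by $T(a_i)$, sum, and use~(\ref{Eq:Diag}), getting
\[
S(xy) - S(x) T(y)
 = \sum_i T(x a_i) D(b_i, y) - D(x, y) + \sum_i D(a_i, b_i) D(x, y).
\]
Therefore
\[
D_{T'}(x, y)
 = \sum_i D(x, a_i) D(b_i, y) + \sum_i D(a_i, b_i) D(x, y) - S(x) S(y),
\]
so $\| D_{T'} \| \leq (2 K + 9 K^2) \| D \|^2$.
\end{proof}

\begin{thm}\label{T:FD}
Every action of a compact quantum group on a finite dimensional C*-algebra is \eqsj.
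\end{thm}

\begin{proof}
Let $\ph \colon F \to C/J$ be as in Definition~\ref{D:Sj}. Lemma~\ref{L:Linear} gives an equivariant linear lift $T_0 \colon F \to C$. Adding $\omega(\cdot)(1 - T_0(1))$ makes it unital. Set $\varepsilon = (22 K^2)^{-1}$. In a later quotient, $\| T_0 \| \leq 2$ and $\| D_{T_0} \| \leq \varepsilon$. Define $T_{j+1} = T_j'$. Since $6 K \varepsilon < 1$, Lemma~\ref{L:Step} and induction give
\[
\| T_j \| \leq 3, \qquad
\| D_{T_j} \| \leq 2^{-j} \varepsilon, \qquad
\| T_{j+1} - T_j \| \leq 3 K 2^{-j} \varepsilon.
\]
Also $\kappa \circ T_j = \ph$ for all~$j$, because $\ph$ is multiplicative. So the $T_j$ converge to a unital equivariant multiplicative lift $\rho$ of~$\ph$.

It remains to make $\rho$ preserve adjoints. The map $\rho^{\dagger}(x) = \rho(x^*)^*$ is another unital equivariant multiplicative lift. The element $z = \sum_i \rho^{\dagger}(a_i) \rho(b_i)$ is invariant, and satisfies $\kappa(z) = 1$ and $\rho^{\dagger}(x) z = z \rho(x)$ for $x \in F$. Taking adjoints, we see that $z^*$, and so also $y = \frac{1}{2}(z + z^*)$, has the same properties. In a later quotient, $y$ is positive and invertible. Set $\psi(x) = y^{1/2} \rho(x) y^{-1/2}$. Then
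\[
\psi(x^*)^* = y^{-1/2} \rho^{\dagger}(x) y^{1/2} = \psi(x),
\]
so $\psi$ solves the lifting problem.
\end{proof}

For groups, this is Theorem~2.6 of~\cite{Ph}. For the dual of a discrete group, it applies to every finite dimensional C*-algebra graded by that group. The case of the group algebra of a finite group is Theorem~6.9 of~\cite{Ph}.

\section{Quasifree actions from finite dimensional correspondences}\label{S:Fin}

We now define quasifree actions on Pimsner algebras over~$F$, and prove equivariant semiprojectivity when the correspondence is finite dimensional. Our correspondences are not completed; completing them would give the same C*-algebras.

\begin{dfn}\label{D:Corr}
A \emph{correspondence} is a unital $F$-bimodule $Y$ of at most countable linear dimension, with a positive definite $F$-valued inner product making it a right pre-Hilbert module, and with a comodule structure~$\delta$, such that
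\[
\langle a x, y \rangle = \langle x, a^* y \rangle, \qquad
\delta(a x b) = \gamma(a) \delta(x) \gamma(b), \qquad
\langle \delta(x), \delta(y) \rangle = \gamma(\langle x, y \rangle)
\]
for $a, b \in F$ and $x, y \in Y$. A \emph{representation} of $Y$ in an $F$-algebra $C$ is an equivariant bimodule map $t \colon Y \to C$ such that $t(x)^* t(y) = \langle x, y \rangle$ for $x, y \in Y$.
\end{dfn}

Each element of $Y$ lies in a finite dimensional subcorrespondence. The orthogonal complement of such a subcorrespondence is also its complement for the scalar inner product $\omega(\langle x, y \rangle)$, which makes $Y$ a unitary comodule, and so it is again a subcorrespondence. Hence $Y$ is an orthogonal direct sum of a sequence of finite dimensional subcorrespondences.

\begin{ntn}\label{N:Br}
Suppose $Y$ is finite dimensional. Choose a frame, that is, a finite family $(y_j)$ in $Y$ such that $\sum_j y_j \langle y_j, y \rangle = y$ for all $y \in Y$. For equivariant bimodule maps $r, t \colon Y \to C$, set
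\[
[r, t] = \sum_j r(y_j) t(y_j)^*
\qquad \text{and} \qquad
[t] = [t, t].
\]
We write $\precsim$ for Murray-von Neumann subequivalence. A projection $p$ is \emph{properly infinite} if it has two orthogonal subprojections equivalent to~$p$. We allow $p = 0$.
\end{ntn}

\begin{lem}\label{L:Br}
Let $C$ be an $F$-algebra, let $Y$, $r$, and $t$ be as in Notation~\ref{N:Br}, and let $p \in C^{\nt}$ be a projection.
\begin{enumerate}
\item\label{Br1}
The element $[r, t]$ does not depend on the frame, and is in~$C^{\nt}$.
\item\label{Br2}
If $r$ and $t$ are representations, then $[r, t]$ is a partial isometry with initial projection $[t]$ and final projection $[r]$, and $[r, t] t(y) = r(y)$ for $y \in Y$.
\item\label{Br3}
If $t$ is a representation, then $Y$ has a representation with values in $p C$ if and only if $[t] \precsim p$ in~$C^{\nt}$.
\item\label{Br4}
If $p$ is properly infinite in~$C^{\nt}$, and each of the correspondences $Y_1, Y_2, \ldots$ has a representation with values in~$p C$, then so does their direct sum.
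\end{enumerate}
\end{lem}

\begin{proof}
If $(z_k)$ is another frame, then
\[
\sum_j r(y_j) t(y_j)^*
 = \sum_{j, k} r(z_k) \langle z_k, y_j \rangle t(y_j)^*
 = \sum_k r(z_k) t(z_k)^*.
\]
Taking $z_j = u y_j$ for a unitary $u \in F$ shows that $[r, t]$ commutes with~$F$. Since $\delta(Y)(1 \otimes \Pol)$ spans $Y \otimes \Pol$, both $(\delta(y_j))$ and $(y_j \otimes 1)$ are frames for this right $F \otimes \Pol$-module. The same calculation, applied to $r \otimes \id$ and $t \otimes \id$, gives $\gamma([r, t]) = [r, t] \otimes 1$. This proves~(\ref{Br1}).

The formula in~(\ref{Br2}) follows from the frame identity. It implies $[r, t][t, r] = [r]$ and $[r]^2 = [r]$, and we have $[r, t]^* = [t, r]$. This gives~(\ref{Br2}).

If $v \in C^{\nt}$ is a partial isometry and $t$ is a representation with values in $v^* v C$, then $y \mapsto v t(y)$ is a representation. Together with~(\ref{Br2}), this gives~(\ref{Br3}). For~(\ref{Br4}), choose $v_i \in p C^{\nt} p$ with $v_i^* v_i = p$ and with orthogonal ranges, and multiply the representation of $Y_i$ by~$v_i$.
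\end{proof}

\begin{dfn}\label{D:Pims}
Let $X$ be a correspondence, and let $e \in F^{\nt}$ be a projection such that $e X$ is finite dimensional. We let $\cO(X, e)$ be the universal unital C*-algebra generated by a unital homomorphism from $F$ and a bimodule map $s$ from~$X$, subject to $s(x)^* s(y) = \langle x, y \rangle$ for $x, y \in X$ and $\sum_j s(y_j) s(y_j)^* = e$ for a frame $(y_j)$ of~$e X$. The \emph{quasifree action} on $\cO(X, e)$ is the one for which the maps from $F$ and $X$ are equivariant.
\end{dfn}

The action exists by universality. The last relation is preserved by the calculation in Lemma~\ref{L:Br}(\ref{Br1}), and the density condition holds because the *-algebra generated by $F$ and $s(X)$ is a comodule. The $F$-morphisms $\cO(X, e) \to C$ correspond to the representations $t$ of $X$ in $C$ with $[t |_{e X}] = e$.

These are the algebras of Pimsner~\cite{Pm}, in the relative form of Muhly and Solel~\cite{MS}; for quantum group actions on them, see~\cite{BJ}. With $F = \C$ and $\dim(X) = d < \infty$, we get $E_d$ for $e = 0$ and $\cO_d$ for $e = 1$. With $F = \C$ and $\dim(X) = \infty$, we get~$\OI$. For a countable graph with finitely many vertices, we get the graph algebra by letting $F$ and $X$ be spanned by the vertices and the edges, and letting $e$ be the sum of the regular vertices.

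\begin{thm}\label{T:Fin}
If $X$ is finite dimensional, then $\cO(X, e)$ is \eqsj.
\end{thm}

\begin{proof}
Let $\ph \colon \cO(X, e) \to C/J$ be as in Definition~\ref{D:Sj}. By Theorem~\ref{T:FD}, after passing to a later quotient we can make $C$ an $F$-algebra so that $\ph$ is an $F$-morphism. Let $T_0 \colon X \to C$ be an equivariant linear lift of $\ph \circ s$. By Lemma~\ref{L:Diag},
\[
T(x) = \sum_{i, j} a_i T_0(b_i x a_j) b_j
\]
is an equivariant bimodule map which lifts $\ph \circ s$.

Let $(x_j)$ be a frame for~$X$. The map of Hilbert $C$-modules $\widetilde{T} \colon X \otimes_F C \to C$ given by $x \otimes c \mapsto T(x) c$ has adjoint $c \mapsto \sum_j x_j \otimes T(x_j)^* c$. So $\widetilde{T} \widetilde{T}^* = [T]$. The norm of $\widetilde{T}^* \widetilde{T} - 1$ is that of the matrix with entries $T(x_i)^* T(x_j) - \langle x_i, x_j \rangle \in J$. In a later quotient, it is less than~$\frac{1}{2}$. Set $f(\lambda) = \max (\lambda, \frac{1}{2})^{-1/2}$. Then $f([T]) \widetilde{T} = \widetilde{T} f(\widetilde{T}^* \widetilde{T})$ is an isometry. Since $[T] \in C^{\nt}$, the map $t(x) = f([T]) T(x)$ is a representation of~$X$. It lifts $\ph \circ s$, because $\kappa([T])$ acts as the identity on $\ph(s(X))$.

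Finally, $e - [t |_{e X}]$ is a projection in~$J$, so it vanishes in a later quotient. There, $t$ defines a solution.
\end{proof}

\section{Quasifree actions from infinite dimensional correspondences}\label{S:Inf}

In this section we characterize equivariant semiprojectivity of $A = \cO(X, e)$ for arbitrary $X$ and $e$ as in Definition~\ref{D:Pims}.

\begin{ntn}\label{N:Filt}
Write $X$ as an orthogonal sum $X_0 \oplus X_1 \oplus \cdots$ of finite dimensional correspondences, with $X_0 = e X$. For $0 \leq m \leq n$, set
\[
W_n = X_0 \oplus \cdots \oplus X_n, \qquad
X_{m, n} = X_{m+1} \oplus \cdots \oplus X_n, \qquad
X_{m, \infty} = \bigoplus_{i > m} X_i,
\]
\[
A_n = \cO(W_n, e), \qquad
p_{m, n} = [s |_{X_{m, n}}], \qquad
q_n = 1 - [s |_{W_n}].
\]
Thus $q_m = p_{m, n} + q_n$. A product of subspaces means the span of the products of their elements, and $s(W_n)^0$ means~$F$.
\end{ntn}

\begin{lem}\label{L:Struct}
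Let $n \geq 0$.
\begin{enumerate}
\item\label{St1}
The canonical map $A_n \to A$ is injective.
\item\label{St2}
We have $q_n A_n q_n = F q_n$, and $A_n q_n$ is the closure of $\sum_{d \geq 0} s(W_n)^d q_n$.
\item\label{St3}
For a projection $z \in F^{\nt}$, we have $z q_n = 0$ if and only if $z \leq e$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{St1}), represent $A_n$ faithfully and unitally on a Hilbert space~$L$. Form the Hilbert space $L' = \bigoplus_{d \geq 0} X^{\otimes d} \otimes X_{n, \infty} \otimes L$, with tensor products over~$F$. Let $W_n$ act on $L \oplus L'$ by the given operators on $L$ and by creation operators on~$L'$. Let $X_{n, \infty}$ act by creation operators on both summands. Since $e X_{n, \infty} = 0$, all the relations of $A$ hold. The resulting representation of $A_n$ contains the given one.

Part~(\ref{St2}) holds because the spaces $s(W_n)^d (s(W_n)^{d'})^*$ have dense span in~$A_n$, while $q_n s(W_n) = 0$ and $q_n$ commutes with~$F$.

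For~(\ref{St3}), first note that $q_n \leq q_0 = 1 - e$. For the other direction, represent $(1 - e) F$ faithfully and unitally on~$L$. Since $e L = 0$, the creation operators on $\bigoplus_{d \geq 0} X^{\otimes d} \otimes L$ give a representation of~$A$, and $q_n$ is the identity on the summand~$L$.
\end{proof}

We regard $A_n$ as a subalgebra of~$A$. Applying $P$ shows that $\bigcup_n A_n^{\nt}$ is dense in~$A^{\nt}$. So, for projections in this union, subequivalence or proper infiniteness in $A^{\nt}$ already holds in $A_l^{\nt}$ for all large~$l$.

\begin{lem}\label{L:Tail}
Let $k \leq l$, and let $r_1, r_2, \ldots \in A_l^{\nt}$ be mutually orthogonal subprojections of~$q_k$. Then there is $N$ such that $r_{N+1} + \cdots + r_j \precsim p_{k, l}$ in $A_l^{\nt}$ for all $j > N$.
\end{lem}

\begin{proof}
The partial sums of $\sum_i q_l r_i q_l$ are bounded and increasing, and lie in the finite dimensional algebra~$F q_l$. So they converge in norm. Choose $N$ such that each projection $r = r_{N+1} + \cdots + r_j$ satisfies $\| r q_l r \| = \| q_l r q_l \| < 1$. Then $r p_{k, l} r = r - r q_l r$ is invertible in $r A_l^{\nt} r$, and the polar decomposition of $p_{k, l} r$ gives $r \precsim p_{k, l}$.
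\end{proof}

The next lemma is the source of the new obstruction.

\begin{lem}\label{L:Key}
Let $f \in A_m^{\nt}$ be a projection. If $q_k \precsim f$ in $A^{\nt}$ for some~$k$, then $q_m \precsim f$ in~$A^{\nt}$.
\end{lem}

\begin{proof}
Choose $l \geq k, m$ such that $q_k \precsim f$ in~$A_l^{\nt}$. Since $q_l \leq q_k$, there is $v \in A_l^{\nt}$ with $v^* v = q_l$ and $f v = v$. Define
\[
L_0 = A_m q_m
\qquad \text{and} \qquad
L_d = \overline{A_m \, s(X_{m, l}) \, s(W_l)^{d-1} q_m}
\quad \text{for } d \geq 1.
\]
Each $L_d$ is a left $A_m$-module, a right $F$-module, and the closure of a subcomodule. So $P(L_d) \subset L_d$. From $q_m s(x) = s(x)$ for $x \in X_{m, l}$, and from $q_m A_m q_m = F q_m$, we get
\begin{equation}\label{Eq:Ld}
L_d^* L_d \subset F q_m.
\end{equation}
Write $W_l = W_m \oplus X_{m, l}$, and cut each word in the generators at its first letter from~$X_{m, l}$, if there is one. By Lemma~\ref{L:Struct}(\ref{St2}), this shows that $\sum_d L_d q_l$ is dense in~$A_l q_l$. Applying~$P$, we find that $v$ is in the closure of $\sum_d (L_d \cap A^{\nt}) q_l$.

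Let $z$ be a minimal projection of the commutative algebra~$F^{\nt}$. Its image is central in~$A^{\nt}$, so it suffices to prove $z q_m \precsim z f$ for each such~$z$. We may assume $z q_m \neq 0$. Then $z q_l \neq 0$ by Lemma~\ref{L:Struct}(\ref{St3}), so $z f v = z v \neq 0$. Hence there are $d$ and $y \in L_d \cap A^{\nt}$ such that $w = z f y \neq 0$. Since $z f \in A_m^{\nt}$, we have $w \in L_d \cap A^{\nt}$. Now (\ref{Eq:Ld}) gives
\[
w^* w = P(w^* w) \in z F^{\nt} q_m = \C z q_m.
\]
So a scalar multiple of $w$ implements $z q_m \precsim z f$.
\end{proof}

We also need an equivariant form of the mapping telescope argument of shape theory; compare Theorem~3.1 of~\cite{Bl1}.

\begin{lem}\label{L:Path}
Suppose $A$ is \eqsj. Then there are an integer $m \geq 0$ and a point-norm continuous family of $F$-morphisms $\psi_{\lambda} \colon A \to A$, for $\lambda \in [m, \infty]$, such that $\psi_{\infty} = \id_A$ and $\psi_n(A) \subset A_n$ for all integers $n \geq m$.
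\end{lem}

\begin{proof}
Let $C \subset C([0, \infty], A)$ be the closed span of all $g \otimes a$ such that, for some $n \geq 0$, we have $a \in A_n$ and $g$ vanishes on $[0, n-1]$. (There is no condition on $g$ if $n = 0$.) With the pointwise action and the constant functions from~$F$, this is an $F$-algebra, and $c(n) \in A_n$ for all $c \in C$. Let $J_n$ be the invariant ideal of functions in $C$ which vanish on $[n, \infty]$. Since $C$ is a $C([0, \infty])$-module, $J$ is the kernel of evaluation at~$\infty$. So $C/J = A$. Apply Lemma~\ref{L:Rel} to $\ph = \id_A$, and compose the resulting map $A \to C/J_m$ with point evaluations.
\end{proof}

\begin{thm}\label{T:Main}
Let $G$ be a compact quantum group, let $A = \cO(X, e)$ carry the quasifree action, and adopt Notation~\ref{N:Filt}. The following are equivalent.
\begin{enumerate}
\item[(a)]
$A$ is \eqsj.
\item[(b)]
There are $m \leq n$ such that $p = p_{m, n}$ is properly infinite in~$A^{\nt}$, such that $p \precsim q_k$ in $A^{\nt}$ for all~$k$, and such that each $X_i$ with $i > n$ has a representation with values in~$p A_n$.
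\item[(c)]
There is $m$ such that for every $k \geq m$ there is $l \geq k$ for which $X_{m, \infty}$ has a representation with values in $p_{k, l} A_l$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(a); we prove~(b). Let $m$ and $\psi_{\lambda}$ be as in Lemma~\ref{L:Path}. For each~$k$, the projection $q_k$ is homotopic in $A^{\nt}$, hence equivalent, to $\psi_m(q_k) \in A_m^{\nt}$. By Lemma~\ref{L:Key},
\begin{equation}\label{Eq:qq}
q_m \precsim q_k \quad \text{in } A^{\nt}, \text{ for all } k.
\end{equation}

Choose an integer $j \geq m$ with $\| \psi_j(q_m) - q_m \| < 1$, and a unitary $u \in A_j^{\nt}$ with $u \psi_j(q_m) u^* = q_m$. Then $t(x) = u \psi_j(s(x))$ defines a representation of $X_{m, \infty}$ with values in~$q_m A_j$. Apply Lemma~\ref{L:Tail} to the projections $[t |_{X_i}]$, and then Lemma~\ref{L:Br}(\ref{Br3}). We get $n \geq j$ such that, for every $l \geq n$, the correspondence $X_{n, l}$ has a representation with values in $p_{m, j} A_j$. Set $p = p_{m, n}$. The third condition in~(b) follows, and also
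\begin{equation}\label{Eq:pp}
p_{n, l} \precsim p \quad \text{in } A^{\nt}, \text{ for all } l \geq n.
\end{equation}
The second condition follows from $p \leq q_m$ and~(\ref{Eq:qq}). For the first, use~(\ref{Eq:qq}) to find $l \geq n$ and $v \in A_l^{\nt}$ with $v^* v = q_m$ and $v v^* \leq q_n = q_m - p$. The projections $v^i p (v^*)^i$, for $i \geq 1$, are mutually orthogonal, equivalent to~$p$, and dominated by~$q_n$. By Lemma~\ref{L:Tail}, the sum of some two of them is subequivalent to~$p_{n, l}$. So $p$ is properly infinite by~(\ref{Eq:pp}).

Assume~(b); we prove~(c). Given $k \geq m$, choose $l \geq k, n$ such that, in~$A_l^{\nt}$, the projection $p$ is properly infinite and $p \precsim q_k$. Then $q_k$ dominates infinitely many orthogonal copies of~$p$ in~$A_l^{\nt}$. By Lemma~\ref{L:Tail}, there is $w \in A_l^{\nt}$ with $w^* w = p$ and $w w^* \leq p_{k, l}$. Each $X_i$ with $i > m$ has a representation with values in~$p A_l$; for $i \leq n$ we use~$s$. By Lemma~\ref{L:Br}(\ref{Br4}), so does $X_{m, \infty}$. Multiply this representation by~$w$.

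Assume~(c); we prove~(a). For $k \geq m$, let $l(k)$ be a number $l$ as in~(c). Let $\ph \colon A \to C/J$ be as in Definition~\ref{D:Sj}. By Theorem~\ref{T:Fin}, after passing to a later quotient there is a unital equivariant homomorphism $\psi_{l(m)} \colon A_{l(m)} \to C$ lifting the restriction of~$\ph$. We use it to make $C$ an $F$-algebra. No further change of $C$ will be made.

We claim that if $k \geq m$, $j \geq l(k)$, and $\psi_j \colon A_j \to C$ is an $F$-morphism lifting $\ph |_{A_j}$, then there is an $F$-morphism $\psi_{j+1} \colon A_{j+1} \to C$ which lifts $\ph |_{A_{j+1}}$ and agrees with $\psi_j$ on~$A_k$.

To prove the claim, set $Y = X_{k, j+1}$. We have three representations of $Y$ in~$A$. Condition~(c) for $k$ gives $t_0$ with values in $p_{k, j} A_j$. Condition~(c) for $j + 1$ gives $t_1$ with values in $q_{j+1} A$. The third is $t_2 = s |_Y$. The projections $[t_0]$, $[t_1]$, $[t_2]$ are dominated by~$q_k$, and $[t_1]$ is orthogonal to the other two. By Lemma~\ref{L:Br}(\ref{Br2}), for $\nu = 1, 2$ the element
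\[
u_{\nu} = [t_{\nu}, t_{\nu-1}] + [t_{\nu-1}, t_{\nu}] + 1 - [t_{\nu}] - [t_{\nu-1}]
\]
is a selfadjoint unitary with $u_{\nu} t_{\nu-1}(y) = t_{\nu}(y)$ for $y \in Y$. We have $u_{\nu} = \exp(i c_{\nu})$, where $c_{\nu} = \frac{\pi}{2}(1 - u_{\nu}) \in q_k A^{\nt} q_k$. Set $q = \psi_j(q_k)$. Since $C^{\nt} \to (C/J)^{\nt}$ is surjective, $\ph(c_{\nu})$ lifts to a selfadjoint element $d_{\nu} \in q C^{\nt} q$. Define
\[
t(y) = \exp(i d_2) \exp(i d_1) \psi_j(t_0(y))
\]
for $y \in Y$. This is a representation with values in~$q C$, and $\kappa(t(y)) = \ph(u_2 u_1 t_0(y)) = \ph(s(y))$. The representation $\psi_j \circ s$ of $W_k$ has values in $(1 - q) C$. Together they form a representation of $W_{j+1} = W_k \oplus Y$. The relation involving $e$ concerns only $X_0 \subset W_k$, so it still holds. This defines $\psi_{j+1}$ and proves the claim.

For $j \geq l(m)$, let $k_j$ be the largest $k$ with $l(k) \leq j$. Then $k_j$ is nondecreasing and tends to~$\infty$. Construct $\psi_{j+1}$ from $\psi_j$ using the claim with $k = k_j$. On each~$A_k$, the sequence $(\psi_j)$ is eventually constant. Its limit extends to a unital equivariant homomorphism $A \to C$ which lifts~$\ph$.
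\end{proof}

When only finitely many types of summands occur, proper infiniteness is the only obstruction. For trivial $G$ and commutative~$F$, compare conditions (i) and~(v) of Theorem~1.1 of~\cite{EK}.

\begin{cor}\label{C:EK}
Suppose that $X_1, X_2, \ldots$ fall into finitely many unitary equivalence classes. Then $A$ is \eqsj\ if and only if $p_{m, n}$ is properly infinite in $A^{\nt}$ for some $m \leq n$ such that the classes of $X_{m+1}, \ldots, X_n$ are exactly those which occur infinitely often.
\end{cor}

\begin{proof}
Choose $k_0$ such that the class of every $X_i$ with $i > k_0$ occurs infinitely often. If $p_{m, n}$ is as stated, then by Lemma~\ref{L:Br}(\ref{Br4}), for all large $l$ there is a representation of $X_{k_0, \infty}$ with values in $p_{m, n} A_l$. Given~$k$, for large $l$ the correspondence $X_{k, l}$ contains a copy of $X_{m, n}$, so $p_{m, n} \precsim p_{k, l}$ in~$A_l^{\nt}$. Thus~(c) holds.

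Conversely, let $m$ be as in~(c), take $k \geq k_0, m$, and enlarge the corresponding $l$ so that all classes occurring infinitely often appear among $X_{k+1}, \ldots, X_l$. Since $X_{m, \infty}$ contains a copy of $X_{k, l} \oplus X_{k, l}$, Lemma~\ref{L:Br}(\ref{Br2}) shows that $p_{k, l}$ is properly infinite.
\end{proof}

\section{Quasifree actions on $\OI$}\label{S:OI}

We now take $F = \C$ and $e = 0$, and convert Theorem~\ref{T:Main} into a statement about representations of~$G$.

\begin{ntn}\label{N:OI}
Fix a unitary representation of $G$ on a separable infinite dimensional Hilbert space, and decompose it into irreducible representations $H_1, H_2, \ldots$. In Notation~\ref{N:Filt}, take $X_0 = 0$ and $X_i = H_i$ for $i \geq 1$. Then $A = \OI$ and $A^{\nt} = A^G$.

For a comodule~$V$, let $\cM(V) \subset \Pol$ be the span of its matrix coefficients. Let $R$ be the unital algebra generated by $\cM(X)$, and set $I_k = \cM(X_{k, \infty}) R$.
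\end{ntn}

\begin{lem}\label{L:Alg}
The following are equivalent.
\begin{enumerate}
\item\label{Alg1}
The algebra $R$ is finitely generated, and there is $m$ such that $I_m$ is a finitely generated right ideal and $I_k = I_m$ for all $k \geq m$.
\item\label{Alg2}
There is $m$ such that for every $k \geq m$ there is $l \geq k$ with the following property: each $H_i$ with $i > m$ is contained in $X_{k, l} \otimes W_l^{\otimes d}$ for some $d \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\cM(V \otimes V') = \cM(V) \cM(V')$, and an irreducible representation $U$ is contained in $V$ if and only if $\cM(U) \subset \cM(V)$. Let $R_l$ be the unital algebra generated by $\cM(W_l)$. The property in~(\ref{Alg2}) thus says
\begin{equation}\label{Eq:Coef}
\cM(X_{m, \infty}) \subset \cM(X_{k, l}) R_l.
\end{equation}
This implies $R = R_l$ and $I_m = \cM(X_{k, l}) R = I_k$. Conversely, under~(\ref{Alg1}), given $k \geq m$ these equalities hold for large~$l$, and they imply~(\ref{Eq:Coef}).
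\end{proof}

In the next proof we use the following facts (Sections 1.4 and~2.2 of~\cite{NT}). To each finite dimensional unitary representation $U$ one can assign a positive invertible operator $Q_U$ on~$U$, in such a way that $Q_{U \otimes V} = Q_U \otimes Q_V$, that $c Q_U = Q_V c$ for every intertwiner $c \colon U \to V$, and that the partial trace $\Tr(Q_U \, \cdot \,) \otimes \id$ takes intertwiners $U \to U \otimes V$ to invariant vectors in~$V$. For a group, $Q_U = 1$.

\begin{lem}\label{L:Loop}
Let $U$ and $V$ be finite dimensional unitary representations, with $U$ irreducible.
\begin{enumerate}
\item\label{Loop1}
If $U$ is contained in $U \otimes V$, then $V^{\otimes d}$ has a nonzero invariant vector for some $d \geq 1$.
\item\label{Loop2}
If $U$ has multiplicity at least $2$ in $U \otimes V$, then some $V^{\otimes d}$ has two linearly independent invariant vectors.
\end{enumerate}
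\end{lem}

\begin{proof}
We prove~(\ref{Loop1}). Let $(\xi_j)$ be an orthonormal basis of $V$ with $Q_V \xi_j = \lambda_j \xi_j$, and set $Q = Q_U$. Write an isometric intertwiner $U \to U \otimes V$ as $\eta \mapsto \sum_j c_j \eta \otimes \xi_j$. Then $\sum_j c_j^* c_j = 1$ and $Q^{-1} c_j Q = \lambda_j c_j$. Iterating the intertwiner and taking the partial trace, we see that
\[
\sum_{j_1, \ldots, j_d} \Tr(Q c_{j_1} \cdots c_{j_d}) \, \xi_{j_1} \otimes \cdots \otimes \xi_{j_d}
\]
is invariant. So, if the conclusion fails, $\Tr(Q b) = 0$ for every nonempty product $b$ of the~$c_j$.

We claim that then $\Tr(b) = 0$ for all such~$b$. We have $Q^{-1} b Q = \lambda b$ for some $\lambda > 0$, so the claim is clear unless $b$ commutes with~$Q$. In that case, triangularize $b$ on each eigenspace of~$Q$. Its eigenvalues $\mu_i$ satisfy $\sum_i \theta_i \mu_i^r = \Tr(Q b^r) = 0$ for all $r \geq 1$, with fixed numbers $\theta_i > 0$. Using a polynomial which is $0$ at $0$ and $1$ at each nonzero~$\mu_i$, we see that all $\mu_i$ vanish. The claim follows.

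Define a linear map on the algebra of operators on $U$ by $\Phi(x) = \sum_j c_j^* x c_j$. For $d \geq 1$, the trace of $\Phi^d$ is $\sum |\Tr(c_{j_1} \cdots c_{j_d})|^2 = 0$. So $\Phi$ is nilpotent, contradicting $\Phi(1) = 1$.

For~(\ref{Loop2}), decompose $V$ orthogonally into irreducible summands. Suppose first that $U \subset U \otimes V_{\nu}$ for two different summands $V_1$ and~$V_2$. Part~(\ref{Loop1}) gives nonzero invariant vectors $\zeta_{\nu} \in V_{\nu}^{\otimes d_{\nu}}$, and $\zeta_1^{\otimes d_2}$ is orthogonal to $\zeta_2^{\otimes d_1}$.

Otherwise, we may assume that $V$ is irreducible. Counting dimensions gives $\dim(V) \geq 2$. Let $\zeta = \sum_j \xi_j \otimes \eta_j \in V \otimes V^{\otimes (d-1)}$ be nonzero and invariant. By Frobenius reciprocity, $\zeta$ defines a nonzero intertwiner from the conjugate of $V^{\otimes (d-1)}$ to~$V$, which must be surjective. So $\zeta$ has rank $\dim(V)$ as a tensor in $V \otimes V^{\otimes (d-1)}$. The vectors $\zeta \otimes \zeta$ and $\sum_j \xi_j \otimes \zeta \otimes \eta_j$ are both invariant. As tensors in $V^{\otimes d} \otimes V^{\otimes d}$, the first has rank~$1$. The rank of the second is the product of the ranks of $\zeta$ in $V \otimes V^{\otimes (d-1)}$ and in $V^{\otimes (d-1)} \otimes V$, so is at least~$2$. Hence they are linearly independent.
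\end{proof}

\begin{thm}\label{T:OI}
Let $G$ be a compact quantum group, and adopt Notation~\ref{N:OI}. The quasifree action on $\OI$ is \eqsj\ if and only if all of the following hold.
\begin{enumerate}
\item\label{OI1}
For some~$d$, there are two linearly independent invariant vectors in $X^{\otimes d}$.
\item\label{OI2}
The algebra $R$ is finitely generated.
\item\label{OI3}
The sequence $(I_k)$ is eventually constant, and its eventual value is a finitely generated right ideal of~$R$.
\end{enumerate}
If $G$ is a group, the finite generation in~(\ref{OI3}) follows from~(\ref{OI2}).
\end{thm}

\begin{proof}
The last statement is Hilbert's basis theorem, since $R$ is then commutative.

Assume (\ref{OI1})--(\ref{OI3}). We verify Theorem~\ref{T:Main}(c). Let $m$ be as in Lemma~\ref{L:Alg}(\ref{Alg2}), let $k \geq m$, and let $l$ be as there. Enlarge $l$ so that the vectors in~(\ref{OI1}) lie in a tensor power of~$W_l$. The formula $x_1 \otimes \cdots \otimes x_d \mapsto s(x_1) \cdots s(x_d)$ defines a representation of $W_l^{\otimes d}$ in $A_l$ for each~$d$. So each $H_i$ with $i > m$ has a representation with values in $p_{k, l} A_l$, and there are isometries $v_1, v_2 \in A_l^G$ with orthogonal ranges. The maps $x \mapsto s(x) v_1$ and $x \mapsto s(x) v_2$ are representations of $X_{k, l}$ with orthogonal ranges and with values in $p_{k, l} A_l$. Hence $p_{k, l}$ is properly infinite in~$A_l^G$. Now apply Lemma~\ref{L:Br}(\ref{Br4}).

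Conversely, assume that the action is \eqsj. By Lemma~\ref{L:Struct}, the space $A_l q_l$ is a Hilbert space, with inner product given by $x^* y = \langle x, y \rangle q_l$. Its subcomodules are unitary, because $q_l$ is invariant. For $k \leq n \leq l$, the subspace $p_{k, n} A_l q_l$ is the Hilbert direct sum of the subcomodules
\begin{equation}\label{Eq:Fock}
s(X_{k, n}) s(W_l)^d q_l \cong X_{k, n} \otimes W_l^{\otimes d},
\qquad d \geq 0.
\end{equation}

Let $m$, $k$, $l$ be as in Theorem~\ref{T:Main}(c), and let $t$ be the representation there. For $i > m$, the space $t(H_i) q_l$ is a copy of $H_i$ in $p_{k, l} A_l q_l$. It is not orthogonal to all the spaces~(\ref{Eq:Fock}) with $n = l$, so $H_i$ occurs in one of them. Lemma~\ref{L:Alg} now gives (\ref{OI2}) and~(\ref{OI3}).

Suppose that~(\ref{OI1}) fails. Let $p = p_{m, n}$ be as in Theorem~\ref{T:Main}(b). The last condition there forces $p \neq 0$, so $m < n$. Choose $l \geq n$ such that $p$ is properly infinite in~$A_l^G$, and set $W = W_l$. For $i, j \in \{ m+1, \ldots, n \}$, write $i \to j$ if $H_j \subset H_i \otimes W^{\otimes d}$ for some $d \geq 0$. This is a preorder on a finite set, so there is $j$ such that $i \to j$ implies $j \to i$.

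By Lemma~\ref{L:Loop}(\ref{Loop2}), $H_j$ has multiplicity at most $1$ in $H_j \otimes W^{\otimes d}$ for every~$d$. The same bound holds in $H_i \otimes W^{\otimes d}$ for $m < i \leq n$. Indeed, if the multiplicity is nonzero, then $j \to i$, so $H_i \otimes W^{\otimes d} \subset H_j \otimes W^{\otimes d'}$ for some~$d'$. Set
\[
Z_N = \sum_{d = 0}^N s(X_{m, n}) s(W)^d q_l.
\]
By~(\ref{Eq:Fock}), the multiplicity $\mu(N)$ of $H_j$ in $Z_N$ satisfies
\begin{equation}\label{Eq:Growth}
1 \leq \mu(N) \leq (n - m)(N + 1).
\end{equation}

Take two isometries in $p A_l^G p$ with orthogonal ranges. Approximate them by *-polynomials in $s(W)$, apply~$P$, and compress by~$p$. We get *-polynomials $y_1, y_2 \in p A_l^G p$ for which the matrix $(y_{\nu}^* y_{\nu'})$ is invertible in $M_2(p A p)$. If $M \geq 1$ bounds their degrees, then $(x_1, x_2) \mapsto y_1 x_1 + y_2 x_2$ is an injective comodule map $Z_N \oplus Z_N \to Z_{N+M}$. So $\mu(N + M) \geq 2 \mu(N)$ for all~$N$. This contradicts~(\ref{Eq:Growth}).
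\end{proof}

We finish with some special cases. The first extends Theorem~4.16 of~\cite{Ph}.

\begin{cor}\label{C:Finite}
Every quasifree action of a finite quantum group on $\OI$ is \eqsj.
\end{cor}

\begin{proof}
Conditions (\ref{OI2}) and~(\ref{OI3}) hold because $R$ is finite dimensional. Some irreducible $V$ occurs twice in~$X$. Choose irreducible $U_0, U_1, \ldots$ with $U_{j+1} \subset U_j \otimes V$. Two of them are equivalent, so $U \subset U \otimes V^{\otimes d}$ for some irreducible $U$ and $d \geq 1$. Lemma~\ref{L:Loop}(\ref{Loop2}), applied to $(V \oplus V)^{\otimes d}$, gives~(\ref{OI1}).
\end{proof}

\begin{cor}\label{C:All}
Let $G$ be a compact group. All quasifree actions of $G$ on $\OI$ are \eqsj\ if and only if $G$ is a Lie group with finite abelianization.
\end{cor}

\begin{proof}
Suppose $G$ is such a group. The determinant of $H_i$ has finite order, so a positive tensor power of $H_i$ contains the trivial representation. This gives $I_k = R$ for all~$k$, and, applied to $H_1$ and~$H_2$, it gives~(\ref{OI1}). It also shows that $\overline{H_i}$ occurs in a tensor power of~$H_i$. The kernels of the $W_n$ are decreasing closed subgroups of a compact Lie group, so they are constant from some $m$ on. By the Stone-Weierstrass theorem, each $H_i$ occurs in a tensor power of $W_m \oplus \overline{W_m}$, and hence in one of~$W_m$. So~(\ref{OI2}) holds.

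If $G$ is not a Lie group, no finite dimensional representation is faithful. We can then choose each $H_{n+1}$ to be nontrivial on the kernel of~$W_n$, and~(\ref{OI2}) fails. If $G$ is a Lie group with infinite abelianization, it has a character of infinite order. Taking every $H_i$ to be this character violates~(\ref{OI1}).
\end{proof}

\begin{cor}\label{C:Circle}
Let $w_1, w_2, \ldots \in \Z$, and let $z \in S^1$ act on the standard generators of $\OI$ by $s_i \mapsto z^{w_i} s_i$. This action is \eqsj\ if and only if one of the following holds.
\begin{enumerate}
\item[(i)]
Some $w_i$ is positive and some $w_j$ is negative.
\item[(ii)]
At least two of the $w_i$ are zero, and some integer occurs infinitely often among the~$w_i$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $R$ is spanned by the functions $z^w$ with $w$ in the submonoid $S \subset \Z$ generated by the~$w_i$. Every submonoid of $\Z$ is finitely generated, so~(\ref{OI2}) holds.

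In case~(i), $S$ is a group, so $I_k = R$ for all~$k$. If $\xi$ and $\eta$ are unit vectors of weights $a > 0$ and $-b < 0$, then $\xi^{\otimes b} \otimes \eta^{\otimes a}$ and $\eta^{\otimes a} \otimes \xi^{\otimes b}$ verify~(\ref{OI1}).

Otherwise, by symmetry, assume that $w_i \geq 0$ for all~$i$. The space of invariant vectors of $X^{\otimes d}$ is then the $d$th tensor power of the weight zero space, so~(\ref{OI1}) says that at least two weights are zero. If $w$ occurs infinitely often, then every $I_k$ contains $z^w R$. This has finite codimension in~$R$: when $w > 0$, the set $S \setminus (w + S)$ meets each residue class modulo $w$ at most once. So~(\ref{OI3}) holds. If no weight occurs infinitely often, the least exponent appearing in $I_k$ tends to~$\infty$, and~(\ref{OI3}) fails.
\end{proof}

In particular, the action coming from the regular representation of $S^1$ is \eqsj, and so is the one with weights $0, 0, 1, 1, 1, \ldots$. The gauge action is not, nor is the action with weights $0, 1, 1, 1, \ldots$.

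\begin{exa}\label{E:Weak}
Let $\OI$ have generators $a, b, s_1, s_2, \ldots$ of weights $0, 0, 1, 2, \ldots$. By Corollary~\ref{C:Circle}, this action of $S^1$ is not \eqsj. However, for each $k$ there is a unital equivariant homomorphism $\OI \to C^*(a, b, s_1, \ldots, s_{k+1})$ which fixes $a, b, s_1, \ldots, s_k$ and satisfies
\[
s_j \mapsto s_{k+1} a^j b s_1^{j-k-1} \qquad \text{for } j > k.
\]
Its codomain is \eqsj\ by Theorem~\ref{T:Fin}. So, given $\ph \colon \OI \to C/J$ as in Definition~\ref{D:Sj} and any finite set of the generators, there is a unital equivariant homomorphism $\OI \to C/J_n$, for some~$n$, which lifts $\ph$ on that set. The action thus has the equivariant analog of weak semiprojectivity.
\end{exa}

\end{document}
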